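\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[The expansion at a Killing horizon: a short proof]{The asymptotic expansion at a non-degenerate Killing horizon: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

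\begin{document}

\begin{abstract}
Kr\"oncke and Petersen proved that a vacuum metric is determined to infinite order along a non-degenerate Killing horizon by a Riemannian metric and a Killing vector field of constant length on the horizon.
We give a short, self-contained proof.
After a Kruskal substitution, the theorem can be read off from the second order terms in the coordinate formula for the Ricci curvature.
The same computation shows, in every dimension, that all such data occur and that the expansion converges if the data are real analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moncrief \cite{M82} discovered that a $4$-dimensional vacuum metric can be expanded at a non-degenerate Killing horizon in terms of freely chosen functions.
Kr\"oncke and Petersen \cite{KP} identified the geometric object behind these functions:

\begin{definition}
\emph{Horizon data} are a triple $(\Hor, \s, V)$, where $\s$ is a smooth Riemannian metric on the manifold $\Hor$ and $V$ is a Killing vector field of $\s$ whose length is a positive constant.
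\end{definition}

Their main theorem says that two vacuum metrics inducing the same horizon data are isometric to infinite order along the horizon.
In spacetime dimension $4$, they also deduced from Moncrief's work that all horizon data occur.

The proof of the main theorem in \cite{KP}, and that of its generalization by Mars and S\'anchez-P\'erez \cite{MS1}, rest on long computations of transverse derivatives of the curvature, of arbitrary order.
The purpose of this paper is to show that these computations can be omitted.
In suitable coordinates, all one needs to know about the Ricci curvature is its principal part, with the coefficients frozen.
The complete proof is Section~\ref{sec: uniqueness}.
In Section~\ref{sec: existence}, the same computation gives existence in every dimension, without Moncrief's theorem.

\subsection{Induced horizon data}

Let $(M, g)$ be a spacetime, that is, a smooth time-oriented Lorentzian manifold of dimension $n + 1 \geq 2$.
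Connectedness will play no role.
An embedded lightlike hypersurface $\iota: \Hor \hookrightarrow M$ is a \emph{Killing horizon} of a Killing vector field $W$ on $M$ if $V := W|_\Hor$ is tangent to $\Hor$, lightlike and nowhere zero.

For vector fields $X, Y$ on $\Hor$, the expression $g(\n_X W, Y) = - g(W, \n_X Y)$ is both skew and symmetric, so it vanishes.
Hence
\[
	\n_X W = \om(X) W
\]
for a one-form $\om$ on $\Hor$.
The horizon is \emph{non-degenerate} if the surface gravity $\kappa := \om(V)$ is a non-zero constant.
As in \cite{KP}, the sign of $W$ is always chosen so that $\kappa > 0$.
The \emph{induced data} are then $(\Hor, \s, V)$, where
\[
	\s := \iota^* g + \om \otimes \om.
\]
These are horizon data, since the local flow of $W$ preserves $g$ and $\om$, and $\s(V, V) = \kappa^2$.
One recovers $\kappa$, $\om$ and $\gamma := \iota^* g$ from the data by
\begin{equation} \label{eq: data}
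	\kappa = \sqrt{\s(V, V)}, \qquad \om = \kappa^{-1} \s(V, \cdot), \qquad \gamma = \s - \om \otimes \om.
\end{equation}
For abstract horizon data, we take \eqref{eq: data} as the definition of $\kappa$, $\om$ and $\gamma$.

\subsection{Main result}

A tensor field \emph{vanishes to infinite order} along a set if it vanishes there together with all its covariant derivatives, or equivalently all its coordinate derivatives.
The following is \cite[Thm.~1.17]{KP}.

\begin{thm}[Uniqueness] \label{thm: uniqueness}
Let $\iota: \Hor \hookrightarrow (M, g)$ and $\hat\iota: \Hor \hookrightarrow (\hat M, \hat g)$ be non-degenerate Killing horizons of $W$ and $\hat W$, with the same induced data.
Suppose that $\Ric_g$ and $\Ric_{\hat g}$ vanish to infinite order along the respective horizons.
Then there is a diffeomorphism $\Phi: \U \to \hat\U$ between open neighborhoods of $\iota(\Hor)$ and $\hat\iota(\Hor)$ with
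\[
	\Phi \circ \iota = \hat\iota, \qquad \Phi^* \hat W = W,
\]
such that $\Phi^* \hat g - g$ vanishes to infinite order along $\iota(\Hor)$.
If $g$ and $\hat g$ are real analytic, one can arrange that $\Phi^* \hat g = g$ on $\U$.
\end{thm}

For $n = 3$, the following converse is \cite[Thm.~1.18]{KP}.

\begin{thm}[Existence] \label{thm: existence}
Any horizon data $(\Hor, \s, V)$, of any dimension $n \geq 1$, are induced on a non-degenerate Killing horizon $\iota: \Hor \hookrightarrow (M, g)$ along which $\Ric_g$ vanishes to infinite order.
If $\s$ is real analytic, then $g$ and $\iota$ can be chosen real analytic, with $\Ric_g = 0$.
\end{thm}

\subsubsection{The idea of the proof}

Let $t$ be an affine parameter on null geodesics transverse to $\Hor$, let $W = \p_v$ and $\kappa = 1$.
Since $\Hor = \{t = 0\}$ is characteristic, the principal part of the Ricci curvature does not determine the Taylor coefficients of $g$ in $t$.
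This is why the earlier proofs have to keep track of lower order terms.
The substitution
\[
	t = uw, \qquad v = \log u
\]
turns these Taylor coefficients into Taylor coefficients along the codimension two submanifold $\{u = w = 0\}$.
There the lower order terms are negligible.
The principal part consists of $\p_u \p_w$ acting on multiples of $uw$ and $\p_w^2$ acting on multiples of $w^2$, and both are injective on polynomials.

\subsubsection{Relation to earlier results}

The data and the gauge of Subsection~\ref{subsec: gauge} are due to Kr\"oncke and Petersen \cite{KP}.
Mars and S\'anchez-P\'erez \cite{MS1, MS2} proved Theorem~\ref{thm: uniqueness} and the smooth part of Theorem~\ref{thm: existence} in all dimensions, as applications of identities valid on any null hypersurface.
Their results also allow zeros of $W$, other signatures and other field equations, a generality we do not aim at.
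In dimension $4$, Lewandowski and Paw{\l}owski \cite{LP} had earlier determined the transverse derivatives of the metric using the Newman--Penrose formalism.

The substitution above is Kruskal's.
R\'acz and Wald \cite{RW} showed that it extends non-degenerate Killing horizons with a cross-section to bifurcate ones, and Friedrich, R\'acz and Wald \cite{FRW} combined such extensions with the characteristic initial value problem.
That data on the bifurcation surface determine the spacetime is the theme of R\'acz's black hole holograph \cite{R07, R13}; see also Chru\'sciel and Paetz \cite{CP}, and Chru\'sciel \cite{C04} for analyticity in the static case.
We owe the change of viewpoint to these works, but use none of their theorems.
Our contribution is the observation that, in the gauge of \cite{KP}, it reduces Theorem~\ref{thm: uniqueness} to a comparison of Taylor polynomials.
No cross-section, hyperbolic reduction or well-posedness theorem is involved.

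Section~\ref{sec: existence} uses two classical devices.
The first is to solve some of Einstein's equations and obtain the others from the Bianchi identity, as in \cite{Ren}.
The second is the method of majorants for Goursat problems, for which see \cite{G65, W79}.
The analytic part of Theorem~\ref{thm: existence} for $n > 3$ was suggested in \cite[Rem.~1.19]{KP}; we do not know of an earlier proof of it in this form.

\section{Uniqueness of the expansion} \label{sec: uniqueness}

Fix horizon data $(\Hor, \s, V)$.
Multiplying $W$ by a positive constant changes neither $\om$ nor $\s$, so we assume from now on that $\kappa = 1$.
Products of one-forms are symmetric: $2\alpha\beta = \alpha \otimes \beta + \beta \otimes \alpha$.

\subsection{A geometric gauge} \label{subsec: gauge}

Regard $V$, $\om$ and $\gamma$ as $t$-independent fields on $\R_t \times \Hor$, and set
\[
	g_0 := 2 \om \, (\md t - t \om) + \gamma.
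\]

\begin{definition}
A smooth symmetric $2$-tensor $k$, defined near $\{t = 0\}$, is \emph{admissible} if
\[
	\Lie_V k = 0, \qquad k(\p_t, \cdot) = 0, \qquad k = O(t), \qquad k(V, \cdot) = O(t^2).
\]
\end{definition}

\begin{prop} \label{prop: gauge}
Let $\iota: \Hor \hookrightarrow (M, g)$ be a non-degenerate Killing horizon of $W$ with induced data $(\Hor, \s, V)$.
Then there is a diffeomorphism $E$ from a neighborhood of $\{t = 0\}$ onto a neighborhood of $\iota(\Hor)$ such that
\[
	E(0, \cdot) = \iota, \qquad E^* W = V, \qquad E^* g = g_0 + k,
\]
with $k$ admissible.
Conversely, if $k$ is admissible, then $g_0 + k$ is a spacetime metric near $\{t = 0\}$, and $\{t = 0\}$ is a non-degenerate Killing horizon of $V$ with induced data $(\Hor, \s, V)$.
\end{prop}

\begin{proof}
The condition $g(L, \cdot)|_{T\Hor} = \om$ determines a vector field $L$ along $\Hor$ up to multiples of $V$.
Since $g(L, V) = 1$, exactly one choice is lightlike, and it is transverse to $\Hor$.
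Define
\[
	E(t, p) := \exp_{\iota(p)}(t L_p).
\]
By the tubular neighborhood theorem, $E$ is a diffeomorphism near $\{t = 0\}$.
The local flow of $W$ preserves $g$, $\Hor$ and $\om$, hence also $L$, so $E^* W = V$.
We now write $g$ for $E^* g$, put $k := g - g_0$, and let $X$ be a vector field on $\Hor$.

Clearly $\Lie_V k = 0$.
The $t$-lines are null geodesics, so $\p_t g(\p_t, X) = \frac12 X g(\p_t, \p_t) = 0$.
Thus $g(\p_t, \cdot) = \om$, which means that $k(\p_t, \cdot) = 0$.
Together with $\iota^* g = \gamma$, this gives $k = O(t)$.
Finally, $g(V, \p_t) = 1$ and the Killing equation give
\[
	\p_t g(V, X) = \md V^\flat(\p_t, X) = - 2 g(\n_X V, \p_t).
\]
Since $g_0(V, X) = - 2t \om(X)$, we obtain
\begin{equation} \label{eq: first order}
	\p_t k(V, X) = 2 \om(X) - 2 g(\n_X V, \p_t).
\end{equation}
At $t = 0$ we have $\n_X V = \om(X) V$, so the right hand side vanishes and $k$ is admissible.

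Conversely, let $k$ be admissible.
At $t = 0$, the tensor $g := g_0 + k$ equals $2 \om \, \md t + \gamma$.
So $g$ is Lorentzian nearby, time-oriented by the null vector field $\p_t$, and $\{t = 0\}$ is a Killing horizon of $V$ with induced metric $\gamma$.
Equation \eqref{eq: first order} still holds, and shows that the one-form of this horizon is $\om$.
\end{proof}

\subsection{Kruskal coordinates} \label{subsec: Kruskal}

Near a given point of $\Hor$, choose coordinates $(v, x) = (v, x^2, \dots, x^n)$ on a small cube centered at that point, with $V = \p_v$.
Then
\[
	\om = \md v + \vartheta, \qquad \vartheta = \vartheta_i(x) \, \md x^i, \qquad \gamma = \gamma_{ij}(x) \, \md x^i \md x^j,
\]
where $(\gamma_{ij})$ is positive definite.
For small $t$, the admissible tensors are precisely
\[
	k = t \, a_{ij} \, \md x^i \md x^j + 2 t^2 b_i \, \md v \, \md x^i + t^2 c \, \md v^2,
\]
with $a_{ij}$, $b_i$ and $c$ smooth functions of $(t, x)$.
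No coefficient depends on $v$, so we may let $v$ range over all of $\R$.

Now put $u := e^v$ and $w := t e^{-v}$.
Then $\om = u^{-1}(\md u + u \vartheta)$ and $\md t - t \om = u (\md w - w \vartheta)$, so
\begin{equation} \label{eq: Kruskal}
\begin{aligned}
	g_0 &= 2 (\md u + u \vartheta)(\md w - w \vartheta) + \gamma, \\
	k &= uw \, a_{ij} \, \md x^i \md x^j + 2 u w^2 \, b_i \, \md u \, \md x^i + w^2 c \, \md u^2,
\end{aligned}
\end{equation}
where $a_{ij}$, $b_i$ and $c$ are evaluated at $(uw, x)$.
These expressions remain smooth for $u \leq 0$.
Hence $g = g_0 + k$ extends to a neighborhood of
\[
	S := \{u = w = 0\},
\]
along which it equals the Lorentzian metric $\eta := 2 \, \md u \, \md w + \gamma$.
The horizon $\{t = 0\}$ has become $\{u > 0, w = 0\}$, whose closure contains $S$.
So if $\Ric_g$ vanishes to infinite order along the horizon, then it does so along $S$.

Let $\rho := |u| + |w|$.
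For a smooth function $f$, let $f^{(N)}$ be the part of degree $N$ of its Taylor series in $(u, w)$; its coefficients are functions of $x$.
We write $f = O(\rho^N)$ if $f^{(m)} = 0$ for all $m < N$.
The derivatives $\p_u$ and $\p_w$ lower this order by at most one, and the $\p_{x^i}$ do not lower it.

\subsection{The expansion}

We identify an admissible $k$ with the list $(k_{ij}, k_{ui}, k_{uu})$ of its components in the coordinates $z = (u, w, x)$.
By \eqref{eq: Kruskal},
\begin{equation} \label{eq: divisible}
	k_{w\mu} = 0, \qquad uw \text{ divides } k_{ij}, \qquad w^2 \text{ divides } k_{ui} \text{ and } k_{uu}.
\end{equation}
Writing $R_{\mu\nu}$ for the components of the Ricci curvature of $g_0 + k$, define
\begin{align*}
	P(k) &:= \left( - R_{ij}, \ 2 R_{wi}, \ 2 R_{wu} - \gamma^{ij} R_{ij} \right), \\
	Dk &:= \left( \p_u \p_w k_{ij}, \ \p_w^2 k_{ui}, \ \p_w^2 k_{uu} \right).
\end{align*}
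Let $k''$ be the list of the derivatives $\p_u^2 k$, $\p_u \p_w k$, $\p_w^2 k$.
The next lemma is the only curvature computation in the proof.

\begin{lemma} \label{le: Ricci}
For admissible $k$, we have near $S$
\begin{equation} \label{eq: Goursat}
	P(k) = Dk + A(z, k) \, k'' + B(z, k, \p k, \p_x \p k).
\end{equation}
Here $A$ and $B$ are smooth functions depending only on $\gamma$ and $\vartheta$, real analytic if these are, and $A(z, 0) = 0$ for $z \in S$.
In particular, if $h = O(\rho^N)$ is admissible and $N \geq 2$, then
\begin{equation} \label{eq: difference}
	P(k + h) - P(k) = Dh + O(\rho^{N-1}).
\end{equation}
\end{lemma}

\begin{proof}
In any coordinates,
\[
	2 R_{\mu\nu} = g^{\alpha\beta} \left( \p_\alpha \p_\mu g_{\beta\nu} + \p_\alpha \p_\nu g_{\beta\mu} - \p_\alpha \p_\beta g_{\mu\nu} - \p_\mu \p_\nu g_{\alpha\beta} \right) + Q_{\mu\nu}(g, \p g),
\]
with $Q_{\mu\nu}$ rational.
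Insert $g = g_0 + k$, and put all terms not containing $k''$ into $B$.
In the others, replace $g^{\alpha\beta}$ by $\eta^{\alpha\beta}$ and put the error into $A$.
The non-zero entries of $\eta^{-1}$ are $\eta^{uw} = \eta^{wu} = 1$ and $\eta^{ij} = \gamma^{ij}$, and $k_{w\mu} = 0$.
So what remains of $2 R_{ij}$, $2 R_{wi}$ and $2 R_{wu}$ is, respectively,
\[
	- 2 \p_u \p_w k_{ij}, \qquad \p_w^2 k_{ui}, \qquad \p_w^2 k_{uu} - \gamma^{ij} \p_u \p_w k_{ij}.
\]
This proves \eqref{eq: Goursat}.
When $k$ is replaced by $k + h$, the arguments of $A$ and $B$ change by $O(\rho^{N-1})$.
Moreover $A(z, k + h) = O(\rho)$ and $h'' = O(\rho^{N-2})$.
This proves \eqref{eq: difference}.
\end{proof}

\begin{prop} \label{prop: uniqueness in gauge}
Let $k$ and $\hat k$ be admissible.
If the Ricci curvatures of $g_0 + k$ and $g_0 + \hat k$ vanish to infinite order along $\{t = 0\}$, then so does $\hat k - k$.
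\end{prop}

\begin{proof}
In the coordinates above, $P(k)$ and $P(\hat k)$ vanish to infinite order along $S$.
The tensor $h := \hat k - k$ is admissible, so $h = O(\rho^2)$.
Suppose that $h = O(\rho^N)$ for some $N \geq 2$.
Then $Dh = O(\rho^{N-1})$ by \eqref{eq: difference}, that is,
\[
	\p_u \p_w h_{ij}^{(N)} = 0, \qquad \p_w^2 h_{ui}^{(N)} = 0, \qquad \p_w^2 h_{uu}^{(N)} = 0.
\]
By \eqref{eq: divisible}, the polynomial $h_{ij}^{(N)}$ is a multiple of $uw$, and the other two are multiples of $w^2$.
So all of them vanish, and $h = O(\rho^{N+1})$.
By induction, $h$ vanishes to infinite order along $S$.
In view of \eqref{eq: Kruskal}, the functions $a_{ij}$, $b_i$, $c$ belonging to $k$ and to $\hat k$ therefore have the same Taylor series in $t$.
\end{proof}

\subsection{Proof of geometric uniqueness} \label{subsec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: uniqueness}]
Apply Proposition~\ref{prop: gauge} to both spacetimes.
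Restrict $E$ and $\hat E$ to a common neighborhood $\Omega$ of $\{t = 0\}$ which meets each $t$-line in an interval, and set
\[
	\Phi := \hat E \circ E^{-1}.
\]
Then $\Phi \circ \iota = \hat\iota$ and $\Phi^* \hat W = W$.
By Proposition~\ref{prop: uniqueness in gauge}, the tensor $E^*(\Phi^* \hat g - g) = \hat k - k$ vanishes to infinite order along $\{t = 0\}$.

Now let $g$ and $\hat g$ be real analytic.
A Killing vector field of an analytic metric is analytic, since it solves the Jacobi equation along the geodesics issuing from a point.
Along $\iota(\Hor)$, the analytic function $g(W, W)$ vanishes and has differential $- 2 g(\n_W W, \cdot) = - 2 g(W, \cdot) \neq 0$.
So $\iota(\Hor)$ is an analytic hypersurface, on which $\s$ and $L$ are analytic.
The same holds for $\hat\iota(\Hor)$.
The two resulting analytic structures on $\Hor$ agree, since normal coordinates of $\s$ are analytic for both.
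Hence $E$, $\hat E$ and $\hat k - k$ are analytic, and so $\hat k = k$ on $\Omega$.
\end{proof}

\section{Existence of the expansion} \label{sec: existence}

We first solve $P(k) = 0$ in a chart as in Subsection~\ref{subsec: Kruskal}.
As in \cite{KP}, the local solutions then fit together by uniqueness.

\subsection{The local solution}

\begin{lemma} \label{le: local existence}
Over such a chart there is an admissible $k$ for which the Ricci curvature of $g_0 + k$ vanishes to infinite order along $\{t = 0\}$.
If $\gamma$ and $\vartheta$ are real analytic, then so are the Taylor coefficients of $k$ in $t$.
\end{lemma}

\begin{proof}
The metrics \eqref{eq: Kruskal}, and hence their Ricci curvatures, are invariant under $(u, w) \mapsto (\lambda u, \lambda^{-1} w)$ for $\lambda > 0$.
So only the following monomials, with $m \geq 0$, occur in the Taylor series of the Ricci curvature:
\begin{equation} \label{eq: monomials}
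\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
	R_{ij}, \ R_{wu} & R_{wi} & R_{ww} & R_{ui} & R_{uu} \\ \hline
	(uw)^m & u (uw)^m & u^2 (uw)^m & w (uw)^m & w^2 (uw)^m
\end{array}
\end{equation}
The three entries of $P(k)$ thus contain only $(uw)^m$, $u (uw)^m$ and $(uw)^m$, respectively.
Up to positive factors, these are the images under $D$ of
\[
	uw \, (uw)^m, \qquad u w^2 (uw)^m, \qquad w^2 (uw)^m,
\]
which are the monomials allowed in $k_{ij}$, $k_{ui}$ and $k_{uu}$ by \eqref{eq: Kruskal}.
Hence, if $P(k) = O(\rho^{N-2})$, there is an admissible $h$, homogeneous of degree $N$ in $(u, w)$, with $Dh = - P(k)^{(N-2)}$.
By \eqref{eq: difference}, $P(k + h) = O(\rho^{N-1})$.

Starting from $k = 0$ and $N = 2$, this recursion produces formal series in $t$ for $a_{ij}$, $b_i$ and $c$.
Their coefficients are analytic if $\gamma$ and $\vartheta$ are.
Borel's lemma provides smooth functions with these Taylor series.
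For the corresponding $k$, equation \eqref{eq: difference} shows that $R_{ij}$, $R_{wi}$ and $R_{wu}$ vanish to infinite order along $S$.

For the other components, suppose that $\Ric = O(\rho^N)$, as is trivially true for $N = 0$.
Since $g^{\alpha\beta} = \eta^{\alpha\beta} + O(\rho)$, we have
\[
	\scal = 2 R_{wu} + \gamma^{ij} R_{ij} + O(\rho^{N+1}) = O(\rho^{N+1}).
\]
The contracted Bianchi identity $g^{\alpha\beta} \n_\alpha R_{\beta\nu} = \frac12 \p_\nu \scal$ therefore gives
\[
	\p_u R_{w\nu} + \p_w R_{u\nu} = O(\rho^N).
\]
Taking $\nu = w, i, u$, we find
\[
	\p_u R_{ww}^{(N)} = 0, \qquad \p_w R_{ui}^{(N)} = 0, \qquad \p_w R_{uu}^{(N)} = 0.
\]
By \eqref{eq: monomials}, $R_{ww}^{(N)}$ is a multiple of $u$, and $R_{ui}^{(N)}$ and $R_{uu}^{(N)}$ are multiples of $w$.
So all of them vanish, and $\Ric = O(\rho^{N+1})$.
Thus $\Ric$ vanishes to infinite order along $S$.

Finally, the components of $\Ric$ in the coordinates $(t, v, x)$ are obtained by inserting $\p_t = u^{-1} \p_w$ and $\p_v = u \p_u - w \p_w$.
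They do not depend on $v$, so we may evaluate them at $u = |w| = |t|^{1/2}$.
This shows that they are $O(|t|^N)$ for every $N$.
\end{proof}

\begin{example}
If $\vartheta = 0$, then $g_0 = \eta$ is a product metric and $P(0) = (- \Ric_\gamma, 0, - \scal_\gamma)$.
The first step of the recursion gives $a = \Ric_\gamma$ and $2c = \scal_\gamma$ at $t = 0$.
For the round $2$-sphere of radius $\frac12$, these are the values $a = 4\gamma$ and $c = 4$ of the Schwarzschild metric with $\kappa = 1$.
\end{example}

\subsection{Convergence}

\begin{lemma} \label{le: convergence}
If $\gamma$ and $\vartheta$ are real analytic, then the Taylor series in $t$ of the tensor $k$ in Lemma~\ref{le: local existence} converges to a real analytic tensor near $t = 0$, $x = 0$.
\end{lemma}

\begin{proof}
In this proof, functions are identified with their formal Taylor series at $z = 0$, and Greek letters denote multi-indices.
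For $\beta = (\beta_u, \beta_w, \beta_x)$ and a series $f$, put
\[
	[\beta] := 2 \beta_u + 2 \beta_w + |\beta_x|, \qquad
	\langle f \rangle := \sum_\beta \frac{|\p^\beta f(0)|}{|\beta|!} \, s^{[\beta]}.
\]
Thus $\langle f \rangle$ is a formal series in one variable $s$.
Let $\ll$ denote coefficientwise inequality.
The Leibniz rule and $\binom{\beta}{\alpha} \leq \binom{|\beta|}{|\alpha|}$ give $\langle f_1 f_2 \rangle \ll \langle f_1 \rangle \langle f_2 \rangle$.

Let $f$ be a component of $k$, and let $\p^\delta f$ be the corresponding component of $Dk$.
Then $|\delta| = 2$, $[\delta] = 4$, and $z^\delta$ divides $f$ by \eqref{eq: divisible}.
For $|\alpha| \leq 2$, the number $\p^{\alpha + \beta} f(0)$ therefore vanishes unless $\alpha + \beta = \delta + \beta'$ for a multi-index $\beta'$.
In that case $|\beta| \geq |\beta'|$ and $[\beta] = [\beta'] + 4 - [\alpha]$.
Hence
\begin{equation} \label{eq: gain}
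	\langle \p^\alpha f \rangle \ll s^{4 - [\alpha]} \langle \p^\delta f \rangle \qquad \text{for } |\alpha| \leq 2.
\end{equation}

Let $\Psi := 1 + \sum \langle \p^\delta f \rangle$, summed over the components of $k$, and let $q := s + s^2 + s^3 + s^4$.
By \eqref{eq: gain}, every entry $\zeta$ of $k''$ satisfies $\langle \zeta \rangle \ll \Psi$.
Every argument $\zeta$ of $A$ or $B$ in \eqref{eq: Goursat} is a coordinate or a derivative $\p^\alpha f$ with $[\alpha] \leq 3$, so it satisfies $\langle \zeta \rangle \ll q \Psi$.
The functions $A$ and $B$ are analytic at the origin, so the absolute values of their Taylor coefficients of degree $j$ have a sum growing at most exponentially in $j$.
Since $A(0, 0) = 0$ and $1 \ll \Psi$, the equation $Dk = - A k'' - B$ now gives
\[
	\Psi \ll F(s, \Psi), \qquad \text{where} \quad F(s, Y) := C + C Y \sum_{j \geq 1} (C q Y)^j,
\]
for some constant $C > 0$.

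As $q(0) = 0$, the implicit function theorem yields an analytic solution $Y(s)$ of $Y = F(s, Y)$ with $Y(0) = C$.
For the same reason, the coefficient of $s^N$ in $F(s, Y)$ is a polynomial, with non-negative coefficients, in the coefficients of $Y$ of order less than $N$.
By induction on $N$, we get $\Psi \ll Y$.

So $\langle f \rangle \ll s^4 Y$ converges for some $s > 0$.
Since $|\beta|! \leq (n+1)^{|\beta|} \beta!$, the Taylor series of each component $f$ converges near $z = 0$.
By \eqref{eq: Kruskal}, the Taylor series of $a_{ij}$, $b_i$ and $c$ in $(t, x)$ then converge on a cube about the origin.
The coefficient of each $t^m$ is analytic in $x$, by Lemma~\ref{le: local existence}, so it agrees on that cube with the sum of its own Taylor series.
This proves the lemma.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{thm: existence}]
Cover $\Hor$ by charts and apply Lemma~\ref{le: local existence} in each.
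By Proposition~\ref{prop: uniqueness in gauge}, the local solutions have the same Taylor series in $t$ on overlaps.
We obtain a formal series $\sum_{m \geq 1} t^m k_m$, where the $k_m$ are $V$-invariant symmetric tensors on all of $\Hor$ and $k_1(V, \cdot) = 0$.

Choose $\chi \in C_c^\infty(\R)$ equal to $1$ near $0$, and an exhaustion of $\Hor$ by compact sets $K_m$.
Set
\[
	k := \sum_{m \geq 1} \chi(\lambda_m t) \, t^m k_m,
\]
with constants $\lambda_m$ so large that the $m$-th term has $C^{m-1}$-norm at most $2^{-m}$ on $\R \times K_m$.
Then $k$ is smooth and admissible, and has the given Taylor series.
So the Ricci curvature of $g := g_0 + k$ vanishes to infinite order along $\{t = 0\}$.
By Proposition~\ref{prop: gauge}, a small neighborhood $M$ of $\{t = 0\}$ is the required spacetime, with $\iota(p) = (0, p)$ and $W = V$.

If $\s$ is real analytic, then so is $V$, as noted in Subsection~\ref{subsec: proof}, and we can use analytic charts.
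By Lemma~\ref{le: convergence}, the series $\sum t^m k_m$ itself converges to an analytic admissible tensor near $\{t = 0\}$, and we take this sum as $k$.
Then $\Ric_g$ is analytic and vanishes to infinite order along $\{t = 0\}$, so it vanishes on $M$ after shrinking.
\end{proof}

\begin{remark}
Both theorems hold, with the same proofs, for $\Ric_g - \Lambda g$ in place of $\Ric_g$, where $\Lambda$ is a constant.
The new term only changes $B$ in \eqref{eq: Goursat}, and it satisfies the same invariance and the same contracted Bianchi identity.
\end{remark}

\end{document}
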